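\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Complex conjugation and congruences between twists of elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Elliptic curves, twists, Galois representations, symplectic type}

\begin{abstract}
We give a short proof of the theorem of Cremona and Freitas on congruences
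modulo $3$, $5$ and $7$ between quartic and sextic twists of elliptic curves
over~$\Q$. Up to isogeny, each of these congruences is complex conjugation
followed by a rescaling of the coordinates. The scaling factor is a sum of
positive real numbers, which we evaluate by hand.

We also rederive their classification of congruences between twists over
number fields, with a single criterion for the symplectic type in the cubic,
quartic and sextic cases.
\end{abstract}

\maketitle

\section{Introduction}

Let $E$ and $E'$ be elliptic curves over a number field $K$ with absolute
Galois group $G_K$, and let $p$ be an odd prime. A \emph{$p$-congruence}
between them is a $G_K$-equivariant isomorphism $\phi:E[p]\to E'[p]$. Such a
map raises the Weil pairing to some power $r(\phi)\in\F_p^*$. It is called
\emph{symplectic} when $r(\phi)$ is a square, and \emph{anti-symplectic}
otherwise. The exponent $r$ is multiplicative under composition. The basic
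examples come from $K$-isogenies of degree prime to $p$, where $r$ is the
degree; this is the \emph{isogeny criterion}.

Freitas and Kraus~\cite{FK} showed how to read the symplectic type from local
data, whenever that is possible. For congruences between twists it need not
be, and these were studied globally by Cremona and Freitas~\cite{CF},
following work of Halberstadt~\cite{H} on quadratic twists. The present paper
has two aims:
\begin{itemize}
\item[(i)] to prove directly the explicit theorem in which that study
culminates, \cite[Theorem~1.2]{CF};
\item[(ii)] to shorten the proof of the general classification
\cite[Theorems 2.4, 2.8, 2.15, 2.16]{CF} from which it was originally deduced.
\end{itemize}
The theorem in (i) is the following.

\begin{theorem}[Cremona--Freitas]\label{T:main}
For $c\in\Q^*$, let $E_c$ be one of the curves in the first column below, and
let $p$ be the prime in the same row. Then $E_c$ is $p$-congruent over $\Q$ to
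the three curves listed in that row, with the type indicated.\footnote{In
\cite{CF} the anti-symplectic congruences of the second row are printed with
modulus $3$. This is a misprint for $5$: the traces of Frobenius of $E_1$ and
$E_{-20}$ at $13$ are $-6$ and $4$.}
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c|c}
E_c & p & \text{symplectic} & \text{anti-symplectic}\\ \hline
y^2=x^3+cx & 3 & E_{-1/(3c)} & E_{-4c},\ E_{4/(3c)}\\
y^2=x^3+cx & 5 & E_{5/c} & E_{-4c},\ E_{-20/c}\\
y^2=x^3+c & 5 & E_{4/(5c)} & E_{-27c},\ E_{-108/(5c)}\\
y^2=x^3+c & 7 & E_{-28/c} & E_{-27c},\ E_{756/c}
\end{array}
\]
The curves in the last column are isogenous to $E_c$ and to the curve in the
third column, respectively. The isogenies have degree $2$ in the first two
rows and degree $3$ in the others.
\end{theorem}

Section~\ref{S:main} contains the whole proof. We show that in every row the
map
\[
(x,y)\longmapsto\bigl(\bar x/h^2,\ \bar y/h^3\bigr),
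\qquad h=\sum_{P\in\Sigma}\left|\frac{y(P)}{x(P)}\right|^2,
\]
is a congruence with $r=-1$, where $\Sigma$ is any non-empty Galois-stable set
of points of order~$p$. It then remains only to evaluate $h$.

Aim (ii) is the subject of Section~\ref{S:general}, which is not needed for
Theorem~\ref{T:main}. There we also correct one case of
\cite[Theorem~2.16]{CF}; see Example~\ref{Ex:7}. The computer search of the
LMFDB in \cite[\S\S3--4]{CF}, whose outcome is \cite[Theorem~1.3]{CF}, is a
separate matter and is not reproved here.

\subsection{Relation to earlier work}
The only previous proof of Theorem~\ref{T:main} that we know is the one
in~\cite{CF}. It first establishes the general classification. It then quotes
Zywina's determination~\cite{Z} of the mod~$p$ images of CM curves, and finds a
Kummer generator $u$ of each projective division field. This leaves two
candidates, the twists by $u$ and by $u^{-1}$, and a further computation, not
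displayed in~\cite{CF}, decides between them. None of these steps occurs in
Section~\ref{S:main}.

The idea that a Galois element outside the Cartan subgroup can serve as the
matrix of the congruence is taken from the proofs of
\cite[Theorems 2.15, 2.16]{CF}. The sum $h$ is in the spirit of the resolvents
in the classical proof of Hilbert's Theorem~90. Our contribution is to see
that, when the Galois element is complex conjugation, there is a resolvent
which is visibly non-zero and easy to evaluate. It gives the congruence, the
twist and the type at once. In Section~\ref{S:general}, equation~\eqref{E:A}
comes from \cite[\S2.2]{CF}, and the argument for Theorem~\ref{T:quad}(1) is
that of Frengley~\cite[\S3.1]{F}, which builds on \cite[\S2]{H} and~\cite{CF}.

\subsection{Notation}\label{SS:notation}
We regard $\overline{\Q}$ as a subfield of $\C$. We write $\mu_n$ for the group
of $n$th roots of unity, $\omega$ for a primitive cube root of unity, $D_m$ for
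the dihedral group of order $2m$, and $p^*=(-1)^{(p-1)/2}p$.

For $v\in\overline{\Q}^*$, put $[v](x,y)=(v^2x,v^3y)$. This is an isomorphism
from $E:y^2=x^3+ax+b$ to the curve $[v]E:y^2=x^3+v^4ax+v^6b$, and
$\sigma\circ[v]=[\sigma(v)]\circ\sigma$ for every Galois automorphism $\sigma$.

We use the basic facts on the Weil pairing, division polynomials and twists
found in \cite[Chapter~III and \S X.5]{S}. In particular, on $E[p]$ the
determinant of an endomorphism is its degree, and that of the Galois action is
the cyclotomic character. We also use the isogenies
\begin{equation}\label{E:isog}
\begin{aligned}
E_c&\to E_{-4c}, & (x,y)&\mapsto\bigl(x+c/x,\ y(1-c/x^2)\bigr)
   && (E_c:y^2=x^3+cx),\\
E_c&\to E_{-27c}, & (x,y)&\mapsto\bigl(x+4c/x^2,\ y(1-8c/x^3)\bigr)
   && (E_c:y^2=x^3+c),
\end{aligned}
\end{equation}
of degrees $2$ and $3$.

\section{Congruences from complex conjugation}\label{S:main}

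In this section $E=E_c$ and $p$ are as in Theorem~\ref{T:main}. Put $n=4$ in
the first two rows and $n=6$ in the last two. Thus $[v]E_c=E_{v^nc}$, and
$\mu_n$ acts on $E$. The function $s=y/x$ satisfies
\[
s([v]P)=v\,s(P).
\]
It is finite and non-zero at the points of order $p$, because a point with
$xy=0$ has order~$2$, or else has order~$3$ and $n=6$.

\subsection{Construction of the congruence}

\begin{lemma}\label{L:centraliser}
An automorphism of the group $E[p]$ which has determinant $1$ and commutes
with $\mu_n$ is equal to $[\chi]$ for some $\chi\in\mu_n$.
\end{lemma}

\begin{proof}
Let $\zeta$ generate $\mu_n$. The characteristic polynomial of $[\zeta]$ on
$E[p]$ is $X^2+1$ if $n=4$ and $X^2-X+1$ if $n=6$. Its roots are distinct, so
any endomorphism commuting with $[\zeta]$ is $\alpha+\beta[\zeta]$ with
$\alpha,\beta\in\F_p$. The determinant condition reads $\alpha^2+\beta^2=1$ or
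$\alpha^2+\alpha\beta+\beta^2=1$, respectively. The first equation has four
solutions modulo $3$ and modulo $5$, and the second has six modulo $5$ and
modulo $7$. The $n$ elements of $\mu_n$ act differently on $s(P)$, so they
account for all the solutions.
\end{proof}

\begin{proposition}\label{P:key}
Let $\tau\in G_\Q$ be complex conjugation, let $\Sigma$ be a non-empty
$G_\Q$-stable set of points of order $p$ on $E_c$, and put
\[
h=\sum_{P\in\Sigma}s(P)\,s(\tau P)=\sum_{P\in\Sigma}|s(P)|^2>0 .
\]
Then $h^n\in\Q^*$, and $\phi=[h^{-1}]\circ\tau$ is a $p$-congruence from $E_c$
to $E_{c/h^n}$ with $r(\phi)=-1$.
\end{proposition}

\begin{proof}
Let $\sigma\in G_\Q$. The commutator $\sigma\tau\sigma^{-1}\tau^{-1}$ fixes all
roots of unity, so its action on $E[p]$ has determinant $1$ and commutes with
$\mu_n$. By Lemma~\ref{L:centraliser} there is $\chi\in\mu_n$ with
$\sigma\tau P=[\chi]\tau\sigma P$ for all $P\in E[p]$. Therefore
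\[
\sigma(h)=\sum_{P\in\Sigma}s(\sigma P)\,s([\chi]\tau\sigma P)=\chi h .
\]
It follows that $h^n$ is rational, and that for $P\in E[p]$
\[
\sigma(\phi(P))=[\sigma(h)^{-1}]\sigma\tau P
=[\chi^{-1}h^{-1}][\chi]\tau\sigma P=\phi(\sigma P).
\]
Finally, $\tau$ is a group automorphism of $E[p]$ which inverts the Weil
pairing, while the isomorphism $[h^{-1}]$ preserves it.
\end{proof}

\subsection{Identifying the twist}
We now choose $\Sigma$. For $(n,p)=(4,3)$ and $(6,5)$ we take all points of
order $p$. For $(4,5)$ we take the non-zero points in the kernels of
$2-[i]$ and $2-[-i]$, and for $(6,7)$ those in the kernels of $2-[\omega]$ and
$2-[\omega^2]$. These kernels have order $|2-i|^2=5$ and $|2-\omega|^2=7$
respectively, and $G_\Q$ permutes each pair.

An isomorphism $[v]:E_c\to E_{c'}$ respects these choices and multiplies $h^n$
by $|v|^{2n}=(c'/c)^2$. Hence
\[
\kappa=c^2/h^n
\]
is independent of $c$, and the target of $\phi$ is $E_{\kappa/c}$.

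\begin{lemma}\label{L:kappa}
For $(n,p)=(4,3)$, $(4,5)$, $(6,5)$, $(6,7)$, the class of $\kappa$ modulo
$(\Q^*)^n$ is that of $4/3$, $5$, $4/5$, $756$, respectively.
\end{lemma}

\begin{proof}
We write $\equiv$ for equality modulo $(\Q^*)^n$, so rational factors of $h$
can be ignored.

\emph{Case $(4,3)$.} Take $c=1$, so that $s^2=(x^2+1)/x$. The roots
$\pm x_1,\pm x_2$ of the $3$-division polynomial $3x^4+6x^2-1$ satisfy
$(x^2+1)^2=4/3$ and $x^{-2}=3\pm2\sqrt3$. Thus
\[
h=\frac{8}{\sqrt3}\left(\frac1{|x_1|}+\frac1{|x_2|}\right),\qquad
\left(\frac1{|x_1|}+\frac1{|x_2|}\right)^2=4\sqrt3+2\sqrt3 .
\]
So $h^4=8^4\cdot12$ and $\kappa\equiv1/12\equiv4/3$.

\emph{Case $(4,5)$.} Take $c=1$. On $\Sigma$ we have
$-x=x(2P)=(x^2-1)^2/(4x^3+4x)$, that is, $5x^4+2x^2+1=0$. So $x^2=(-1\pm2i)/5$,
and at every point of $\Sigma$
\[
|s|^8=\frac{|x^2+1|^4}{|x^2|^2}=\frac{(4/5)^2}{1/5}=\frac{16}{5}.
\]
Hence $\kappa\equiv5$.

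\emph{Case $(6,5)$.} Take $c=10$, so that $s^2=x+10/x^2$. The $5$-division
polynomial is
\begin{align*}
5x^{12}+380cx^9-240c^2x^6-1600c^3x^3-256c^4
&=5\bigl(x^3(x^3-80)^3+(10x^3-80)^3\bigr)\\
&=5\,g(x)\,g(\omega x)\,g(\omega^2x),
\end{align*}
where
\[
g(x)=x(x^3-80)+(10x^3-80)=\prod_{k=5\pm3\sqrt5}(x^2+kx+2k).
\]
So $h$ is $6$ times the sum of $|x+10/x^2|$ over the roots of $g$. Since
$k^2=10k+20$, each quadratic factor has discriminant $2k+20>0$, and so has real
roots $x_1,x_2$. The two numbers $x_j+10/x_j^2$ have the same sign, because
$(x_1^3+10)(x_2^3+10)=2k^2(30-k)+100>0$. Their sum is
\[
-k+\frac52-\frac{10}{k}=\frac32(5-k)=\mp\frac92\sqrt5 .
\]
Hence $h=54\sqrt5$ and $\kappa\equiv100/125=4/5$.

\emph{Case $(6,7)$.} Take $c=1$, so that $s^2=(x^3+1)/x^2$. On $\Sigma$ the
ratio $x(2P)/x=(x^3-8)/(4x^3+4)$ is a root of $X^2+X+1$, which gives
$7x^6-4x^3+16=0$. So $x^3=(2\pm6\sqrt{-3})/7$, and at every point of $\Sigma$
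\[
|s|^{12}=\frac{|x^3+1|^6}{|x^3|^4}=\frac{(27/7)^3}{(16/7)^2}
=\frac{3^9}{7\cdot2^8}.
\]
Hence $\kappa\equiv7\cdot2^2\cdot3^3=756$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
In the four rows, Proposition~\ref{P:key} and Lemma~\ref{L:kappa} give
congruences with $r=-1$ from $E_c$ to
\[
E_{4/(3c)},\qquad E_{5/c},\qquad E_{4/(5c)},\qquad E_{756/c}.
\]
They are symplectic for $p=5$ and anti-symplectic for $p=3,7$. The
isogenies~\eqref{E:isog} are anti-symplectic, since $2$ is a non-square modulo
$3$ and $5$, and $3$ is a non-square modulo $5$ and~$7$. This accounts for
$E_{-4c}$ and $E_{-27c}$. Composing the four congruences above
with~\eqref{E:isog} reverses their types and leads to the remaining curves
\[
E_{-16/(3c)}\cong E_{-1/(3c)},\qquad E_{-20/c},\qquad E_{-108/(5c)},\qquad
E_{-3^6\cdot28/c}\cong E_{-28/c}.\qedhere
\]
\end{proof}

\begin{remark}
No pair in Theorem~\ref{T:main} admits congruences of both types. Indeed
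$\sqrt{p^*}\notin\Q(\mu_n)$, so some element of $G_{\Q(\mu_n)}$ has non-square
determinant. It acts on $E[p]$ as a non-scalar element of the algebra generated
by $[\zeta]$. A $G_\Q$-automorphism of $E[p]$ therefore lies in this algebra,
and as it commutes with $\tau$ it is a scalar.
\end{remark}

\section{Congruences between twists over number fields}\label{S:general}

Now let $E:y^2=x^3+ax+b$ be any elliptic curve over a number field $K$, and let
$p$ be any odd prime. Write $\rho:G_K\to\GL(E[p])$ for the Galois action, $G$
for its image and $\PP G$ for the image modulo scalars.

\subsection{Twists and Cartan subgroups}
We have $\Aut(E)=\mu_n$ with $n\in\{2,4,6\}$. This group acts faithfully on
$E[p]$, and we view it inside $\SL(E[p])$. The twists of $E$ are the curves
$[v]E$ with $v^n\in K^*$, and $[v]E\cong[v']E$ over $K$ exactly when
$v'/v\in K^*\mu_n$. Put $\psi_v(\sigma)=\sigma(v)/v$. Every group isomorphism
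from $E[p]$ to the $p$-torsion of $[v]E$ is $[v]\circ A$ for some
$A\in\GL(E[p])$. It has $r=\det A$, and by \S\ref{SS:notation} it is a
congruence if and only if
\begin{equation}\label{E:A}
A\rho(\sigma)A^{-1}=\psi_v(\sigma)\rho(\sigma)\qquad\text{for all }\sigma\in G_K.
\end{equation}

A Cartan subgroup $C$ is the unit group of a subalgebra $R\subset\End(E[p])$
isomorphic to $\F_p\times\F_p$ (split) or $\F_{p^2}$ (non-split). Let
$z\mapsto\bar z$ be the non-trivial automorphism of $R$. Each non-scalar
$z\in R$ generates $R$ and has centraliser $R$. The groups $C/\F_p^*$ and
$C\cap\SL(E[p])$ are cyclic, and $z\mapsto\bar z/z$ has kernel $\F_p^*$ on $C$.
The normaliser $N$ contains $C$ with index~$2$. Each $T\in N\setminus C$ has
trace zero and satisfies
\begin{equation}\label{E:T}
TzT^{-1}=(\bar z/z)\,z,\qquad T(zT)T^{-1}=(\bar z/z)\,zT\qquad(z\in C).
\end{equation}
In particular, two elements of $N\setminus C$ commute only if they are
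proportional.

As in~\cite{CF}, \emph{condition} (S) means that $G$ lies in no Cartan
subgroup. Suppose that (S) holds and $G\subset N$. Then $G$ contains some
$T\notin C$. It also contains a non-scalar element of $C$, as otherwise it
would lie in the Cartan subgroup $\F_p[T]^*$. So $\PP G\cong D_m$ with
$m\ge2$, and only scalars commute with $G$. All congruences from $E$ to a
given curve then have the same type.

\subsection{Quadratic twists}
For a non-square $d\in K^*$ let $E^d=[\sqrt d\,]E$.

\begin{theorem}\label{T:quad}
Assume condition {\rm(S)}.
\begin{enumerate}
\item $E$ is $p$-congruent to $E^d$ if and only if there is a Cartan subgroup
$C$ with $G\subset N$ and $\rho^{-1}(C)=G_{K(\sqrt d)}$. The congruence is
symplectic exactly when $C$ is split and $p\equiv1\pmod4$, or $C$ is non-split
and $p\equiv3\pmod4$.
\item Suppose that $G$ normalises a Cartan subgroup, with $\PP G\cong D_m$. The
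number of fields $K(\sqrt d)$ as in {\rm(1)} is one if $m\ge3$ and three if
$m=2$. When $m=2$ and $\sqrt{p^*}\in K$, all three give symplectic congruences.
When $m=2$ and $\sqrt{p^*}\notin K$, just one does, namely $K(\sqrt{p^*})$.
\item If $(n,p)\ne(6,3)$ and $E$ is $p$-congruent to a non-trivial twist of any
kind, then $G$ normalises a Cartan subgroup.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Here \eqref{E:A} says that $\rho(\sigma)$ commutes or anticommutes with $A$
according as $\sigma$ fixes $\sqrt d$ or not. A solution $A$ is thus conjugate
to $-A$, so it has trace zero and $A^2=-\det A$. Then $C=\F_p[A]^*$ is a Cartan
subgroup as required. Conversely, given $C$, any $A\in C$ with $\bar A=-A$ is a
solution. Since $C$ is split exactly when $-\det A$ is a square, the type is as
stated.

(2) There is at least one such field by (1). Different fields give different
cyclic subgroups of index $2$ in $\PP G$, which settles the case $m\ge3$. Let
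$m=2$, and let $A\in G$ lift one of the three involutions of $\PP G$, so that
$A$ has trace zero. The commutators $A\rho(\sigma)A^{-1}\rho(\sigma)^{-1}$ are
scalars of determinant $1$. They define a quadratic character, non-trivial
by~(S), whose kernel on $\PP G$ is generated by $A$. This gives three fields,
with types $\bigl(\frac{\det A}{p}\bigr)$. The character
$\bigl(\frac{\det}{p}\bigr)$ of $\PP G$ cuts out $K(\sqrt{p^*})$, and if it is
non-trivial its kernel contains exactly one involution.

(3) If $n=2$, apply (1). Otherwise a generator $\zeta$ of $\mu_n$ has distinct
eigenvalues on $E[p]$, so $\F_p[\zeta]^*$ is a Cartan subgroup, and $G$
normalises it.
\end{proof}

\begin{remark}
When $n=4$ we have $E^{-1}=E$, and \cite{CF} attaches to the field $K(i)$ the
quartic twist by $-4$ instead. That curve is congruent to $E$
by~\eqref{E:isog}. Its type is given by the isogeny criterion rather than by
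Theorem~\ref{T:quad}.
\end{remark}

\subsection{Higher order twists and their symplectic type}
As in \cite[\S2.5]{CF}, assume that $n\in\{4,6\}$, that $(n,p)\ne(6,3)$, and
that $K'=K(\mu_n)$ differs from $K$. Let $C=\F_p[\zeta]^*$ as above, so that
$G\subset N$ and $\rho^{-1}(C)=G_{K'}$. For a divisor $m\ge3$ of $n$, a
\emph{twist of order $m$} is a curve $[v]E$ with
\[
u=v^m\in K^*\qquad\text{and}\qquad[K'(v):K']=m.
\]
Up to the isogenies~\eqref{E:isog}, every twist of $E$ is trivial, quadratic or
of this form.

\begin{theorem}\label{T:higher}
With these assumptions:
\begin{enumerate}
\item $E$ is $p$-congruent to a twist of order $m$ if and only if
$\PP G\cong D_m$.
\item In that case there is exactly one such twist if $m=3$. There are exactly
two if $m=4$ or $6$, and they are related by the isogeny~\eqref{E:isog}.
\item A congruence between $E$ and a twist $[v]E$ of order $m$ is symplectic if
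and only if $\sqrt{p^*}\in K(v)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $A$ satisfy \eqref{E:A} for a twist of order $m$, and pick
$\sigma\in G_{K'}$ with $\psi_v(\sigma)\ne1$. Then $A$ conjugates
$\rho(\sigma)\in C$ to a different element of $C$, so $A\in N\setminus C$.
Comparing \eqref{E:A} with \eqref{E:T} gives
\begin{equation}\label{E:psi}
\psi_v(\sigma)=\overline{\rho(\sigma)}/\rho(\sigma)\qquad\text{for all }\sigma\in G_{K'}.
\end{equation}
So $G\cap C$ has order $m$ modulo scalars, and $\PP G\cong D_m$.

Conversely, suppose that $\PP G\cong D_m$. The elements $\bar z/z$ with
$z\in G\cap C$ form a subgroup of order $m$ of the cyclic group
$C\cap\SL(E[p])$, which must be $\mu_m$. Take any $A\in G\setminus C$. By
\eqref{E:T}, the cocycle $\sigma\mapsto A\rho(\sigma)A^{-1}\rho(\sigma)^{-1}$
has values in $\mu_m$ and maps $G_{K'}$ onto $\mu_m$. Conjugation by
$\rho(\sigma)$ is the Galois action on $\mu_m$, so by Hilbert's Theorem~90 this
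cocycle is $\psi_v$ for some $v$. Then $[v]E$ is a twist of order $m$, and
\eqref{E:A} holds.

(2) If $v$ and $v'$ both give such twists, then $w=v'/v$ lies in $K'$ by
\eqref{E:psi}. Let $\tau\in G_K\setminus G_{K'}$. The element
$\tau(w)/w\in\mu_m$ determines $w$ modulo $K^*$, and its class in
$\mu_m/\mu_m^2$ determines $w$ modulo $K^*\mu_m$. So there is at most one twist
for $m=3$, and at most two for $m=4,6$. In the latter cases \eqref{E:isog}
supplies a second one, with $w=1+i$ or $\sqrt{-3}$ and parameter $u'=-4u$ or
$-27u$. It is not isomorphic to the first, because $K'\ne K$.

(3) Comparing degrees shows that $K'\not\subset K(v)$. So the elements
$\tau\in G_{K(v)}\setminus G_{K'}$, which form the complement of a proper
subgroup, generate $G_{K(v)}$. For each of them, \eqref{E:A} says that $A$
commutes with $\rho(\tau)$. Both lie in $N\setminus C$, so they are
proportional. Hence $\det A$ is a square if and only if $\det\rho(\tau)$ is,
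that is, if and only if $\tau$ fixes $\sqrt{p^*}$.
\end{proof}

\begin{corollary}\label{C:type}
Suppose that $E$ is $p$-congruent to a twist $[v]E$ of order $m$, and let
$u=v^m$.
\begin{enumerate}
\item If $\sqrt{p^*}\in K$, the congruence is symplectic and
$p\equiv\pm1\pmod{2m}$.
\item If $K(\sqrt{p^*})=K'$, it is anti-symplectic and $p\equiv\pm1\pmod{2m}$.
\item Otherwise, either $m=4$ and $p\equiv\pm3\pmod8$, or $m=6$ and
$p\equiv\pm5\pmod{12}$. The congruence is symplectic exactly when
$\sqrt{up^*}\in K$, and the two twists of Theorem~\ref{T:higher}(2) have
opposite types.
\end{enumerate}
\end{corollary}

\begin{proof}
The field $F=K'(v)$ has Galois group $D_m$ over $K$. It contains $\sqrt{p^*}$,
since $G_F$ acts by scalars by \eqref{E:psi}. For $m=3$ its only quadratic
subextension is $K'$. For $m=4,6$ there are three, $K'$, $K(\sqrt u)$ and
$K(\sqrt{u'})$, and only $K(\sqrt u)$ lies in $K(v)$. The types now follow from
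Theorem~\ref{T:higher}(3). For $m=4,6$ the two twists have the same type
exactly when the degree $m/2$ of the isogeny between them is a square modulo
$p$, that is, when $p\equiv\pm1\pmod{2m}$. For $m=3$ this last condition always
holds.
\end{proof}

For $m=4,6$, the proof of \cite[Theorem~2.16(2)]{CF} takes
$K(\sqrt{p^*})\ne K'$ for granted, and the statement gives the conclusions of
case~(3) whenever $\sqrt{p^*}\notin K$. This is harmless over $\Q$, but over
other fields case~(2) does occur.

\begin{example}\label{Ex:7}
Take $E:y^2=x^3+x$, $p=7$ and $K=\Q(\sqrt7)$, so that $K'=K(\sqrt{-7})$. The
group $C/\F_7^*$ is cyclic of order $8$, and any element of non-square
determinant generates it. As $\sqrt{-7}\notin\Q(i)$, the group $G_{\Q(i)}$ maps
onto it, and $G_{K'}$ maps onto the subgroup of order $4$. Thus
$\PP G\cong D_4$. So $E$ is $7$-congruent over $K$ to two twists of order $4$,
and both congruences are anti-symplectic.
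\end{example}

\end{document}
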